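\documentclass[12pt]{amsart}

\usepackage[a4paper, margin = 2.4cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\tmfM}{\tilde{\mathfrak{M}}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\bsLambda}{\boldsymbol{\Lambda}}
\newcommand{\bsTheta}{\boldsymbol{\Theta}}
\newcommand{\hbsTheta}{\hat{\boldsymbol{\Theta}}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\hg}{{\hat{g}}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hL}{\hat{L}}
\newcommand{\hlambda}{\hat{\lambda}}
\newcommand{\htheta}{\hat{\theta}}
\newcommand{\half}{\tfrac{1}{2}}
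\newcommand{\PB}[2]{\{ #1, #2 \}}
\newcommand{\PD}[2]{\frac{\partial #1}{\partial #2}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\title[Self-duality of the hyperbolic van Diejen systems]
{An elementary proof of self-duality for the hyperbolic van Diejen systems
with two coupling parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of Pusztai's theorem that the
spectral data of the Lax matrix provide global action-angle variables for the
two-parameter hyperbolic van Diejen systems. The duality map and its inverse
are read off from an eigenvector equation that supplements the commutation
relation of the Lax matrix. Canonicity then follows from first order
perturbation theory and the Jacobi identity. No scattering theory or
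Hamiltonian reduction is needed, and the involutivity of the eigenvalues is a
consequence of the proof. We also remove a technical restriction on the
coupling parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SECTION_Introduction}
Two integrable particle systems are in action-angle duality if the action
variables of each serve as the particle positions of the other. Ruijsenaars
\cite{Ruij} found such pairs among the translation invariant Calogero--Moser
and Ruijsenaars--Schneider systems. His duality maps are obtained by
diagonalizing a Lax matrix. The difficult step is to show that they are
canonical, and for this he used scattering theory. Later proofs realize the
two systems as gauge slices of a single Hamiltonian reduction; see e.g.\
\cite{Fock, FK}, and \cite{Pusztai_rational} for the root system $BC_n$.

Among the deformations introduced by van Diejen \cite{vD} there is a
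two-parameter hyperbolic family for which Pusztai and G\"orbe \cite{PG}
constructed a Lax pair. Pusztai \cite{Pusztai} proved that this family is
self-dual. He determines the dual Lax matrix from relations between minors,
followed by a limiting argument that settles a sign. He derives canonicity
from locally uniform long time asymptotics of the flow and of its first
derivatives. More recently, Chalykh and Ryan \cite{CR} used double affine Hecke
algebras to identify a completed phase space of the complex trigonometric van
Diejen system with a character variety. Their main theorem assumes generic
parameters, which the present family does not have. Our aim is to prove
Pusztai's main result \cite[Theorem 24]{Pusztai} by linear algebra and
calculus alone.

To describe the systems, write $\bN_m = \{1, \ldots, m\}$, fix $n \in \bN$,
and put $N = 2n$. The configuration space and the phase space are
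\be
    Q = \{ \lambda \in \bR^n \mid \lambda_1 > \ldots > \lambda_n > 0 \},
    \qquad
    P = Q \times \bR^n.
\ee
In the coordinates $(\lambda, \theta)$ of $P$, the symplectic form and the
Poisson bracket read
\be
    \omega = \sum_{a=1}^n \dd \lambda_a \wedge \dd \theta_a,
    \qquad
    \PB{f}{h} = \sum_{a=1}^n \left( \PD{f}{\lambda_a} \PD{h}{\theta_a}
        - \PD{f}{\theta_a} \PD{h}{\lambda_a} \right).
\label{PB}
\ee
We consider two sets of coupling parameters,
\be
    \mfM = \{ g = (\mu, \nu) \in \bR^2 \mid \sin(\mu) \sin(\nu) \neq 0 \},
    \qquad
    \tmfM = \{ g \in \mfM \mid \sin(2\mu - \nu) \neq 0 \}.
\ee
Both are preserved by the involution $g \mapsto \hg = (-\mu, -\nu)$. The van
Diejen Hamiltonian with coupling $g \in \mfM$ is
$H = \sum_{a=1}^n u_a \cosh(\theta_a)$, where $u_a > 0$ and
\be
    u_a^2 = \left( 1 + \frac{\sin^2 \nu}{\sinh^2 (2\lambda_a)} \right)
    \prod_{c \neq a}
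    \left( 1 + \frac{\sin^2 \mu}{\sinh^2 (\lambda_a - \lambda_c)} \right)
    \left( 1 + \frac{\sin^2 \mu}{\sinh^2 (\lambda_a + \lambda_c)} \right).
\label{u}
\ee

In Section \ref{SECTION_Preliminaries} we characterize the Lax matrix $L$ by
two equations that are symmetric in $L$ and the matrix of positions. In
Section \ref{SECTION_Dual} this symmetry shows that the dual variables
$(\hlambda, \htheta)$ of \cite{Pusztai} are global coordinates on $P$.
Declaring them canonical defines a second Poisson bracket, which we compare
with \eqref{PB} in Section \ref{SECTION_Duality}. The two brackets agree on
the pairs $(\lambda_a, \htheta_b)$, and they assign the same vector field to
$H$. Since positions and velocities are coordinates on $P$, the Jacobi identity
and the duality symmetry force them to coincide. This is our main result,
Theorem \ref{THEOREM_main}. In Section \ref{SECTION_Discussion} we extend it
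from $\tmfM$ to $\mfM$. The only earlier result we use is Proposition
\ref{PROPOSITION_PG}, which is needed to define the dual variables in the first
place; Appendix \ref{APPENDIX} contains a short proof of it.

The comparison of two Poisson brackets on the spectral invariants of a dual
pair of matrices appears in the work of Feh\'er and Klim\v{c}\'ik \cite{FK}.
They take the involutivity of the Lax invariants as known and prove that the
invariants are independent on a dense set. Our use of the flow of $H$ replaces
both of these steps.

\section{Preliminaries}
\label{SECTION_Preliminaries}
Throughout the paper $a, b \in \bN_n$ and $j, k, l \in \bN_N$. We set
$a' = n + a$ and $(n + a)' = a$. Let $C$ be the $N \times N$ matrix with
entries $C_{kl} = \delta_{k', l}$, and let $E_a$ be the diagonal matrix with
$1$ in position $a$, $-1$ in position $a'$, and zeros elsewhere. Then
$C^2 = \bsone$ and $C E_a = -E_a C$. In this section $g \in \mfM$.

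\subsection{The Lax matrix}
Define $\bsLambda = \diag(\Lambda_k) = \sum_a \lambda_a E_a$ and
$\bsTheta = \diag(\Theta_k) = \sum_a \theta_a E_a$, and let
\be
    z_k = - \frac{\sinh(\ri \nu + 2\Lambda_k)}{\sinh(2\Lambda_k)}
    \prod_{j \neq k, k'}
    \frac{\sinh(\ri \mu + \Lambda_k - \Lambda_j)}{\sinh(\Lambda_k - \Lambda_j)}.
\label{z}
\ee
We have $z_{k'} = \bar{z}_k$, and $u_k = |z_k|$ agrees with \eqref{u} for
$k \leq n$. The Lax matrix of \cite{PG} is the Hermitian matrix
\be
    L_{kl} = \frac{\ri \sin(\mu) F_k \bar{F}_l + \ri \sin(\mu - \nu) C_{kl}}
        {\sinh(\ri \mu + \Lambda_k - \Lambda_l)},
\label{L}
\ee
where the column vector $F \in \bC^N$ has the components
\be
    F_a = e^{\theta_a / 2} u_a^{1/2},
    \qquad
    F_{a'} = e^{-\theta_a / 2} \bar{z}_a u_a^{-1/2}.
\label{F}
\ee
We attach a superscript $g$ when the coupling matters. The definitions give
\be
    F_k \bar{F}_{k'} = z_k,
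    \qquad
    L_{kk} = u_k e^{\Theta_k},
    \qquad
    H = \half \tr L.
\label{basic}
\ee
Since $e^{\bsTheta/2} C e^{\bsTheta/2} = C$, they also give
\be
    L(\lambda, \theta) = e^{\bsTheta/2} L(\lambda, 0) e^{\bsTheta/2},
    \qquad \text{so that} \qquad
    \PD{L}{\theta_a} = \half (E_a L + L E_a).
\label{scaling}
\ee

\begin{PROPOSITION}[{\cite[Proposition 1, Lemmas 2 and 4]{PG}}]
\label{PROPOSITION_PG}
At each point of $P$ the matrix $L$ is positive definite and $LCL = C$. If
$g \in \tmfM$, then its eigenvalues are
$e^{\pm 2\htheta_1}, \ldots, e^{\pm 2\htheta_n}$ for a unique
$\htheta \in Q$.
\end{PROPOSITION}

\subsection{Two equations that characterize the Lax matrix}
This subsection does not use Proposition \ref{PROPOSITION_PG}. Introduce the
constants
\be
    q = e^{\ri \mu}, \quad
    r = e^{\ri \nu}, \quad
    \kappa = q - q^{-1}, \quad
    \gamma = q r^{-1} - r q^{-1}, \quad
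    w = - r q^{N-2},
\ee
and note that $q \notin \bR$ and $q^2 \neq 1$. Put $x_k = e^{2\Lambda_k}$.
These $N$ positive numbers are distinct, and $x_{k'} = x_k^{-1}$.

\begin{LEMMA}
\label{LEMMA_Cauchy}
For each $\lambda \in Q$ the linear system
\be
    \sum_{l=1}^N \frac{\kappa x_k \zeta_l}{q x_k - q^{-1} x_l}
    + \frac{\gamma x_k}{q x_k - q^{-1} x_k^{-1}} = w
    \qquad (k \in \bN_N)
\label{system}
\ee
has exactly one solution, namely $\zeta_l = \bar{z}_l$.
\end{LEMMA}

\begin{proof}
The difference $(\delta_l)$ of two solutions makes
$\sum_l \delta_l / (s - x_l)$ vanish at the $N$ points $s = q^2 x_k$. The
numerator of this rational function has degree less than $N$, so
$\delta_l = 0$. For existence, consider
\[
    R(s) = \frac{r^{-1} s^2 - r}{q^{-1} s^2 - q}
        \prod_{j=1}^N \frac{q^{-1} s - q x_j}{s - x_j}.
\]
The fraction in front equals $r q^{-1} + \gamma s^2 / (s^2 - q^2)$. The product
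equals $1$ at $s = \pm q$, because there the factors $j$ and $j'$ are
reciprocal. At $s = x_l$ the factor $j = l'$ cancels $q^{-1} s^2 - q$, and
comparison with \eqref{z} shows that the residue of $R$ is
\[
    - \kappa x_l \, \frac{r^{-1} x_l^2 - r}{x_l^2 - 1}
    \prod_{j \neq l, l'} \frac{q^{-1} x_l - q x_j}{x_l - x_j}
    = \kappa x_l \bar{z}_l.
\]
Finally, $R$ is bounded at infinity and $R(0) = -qw$. Its partial fraction
expansion is therefore
\be
    R(s) = - q w + \frac{\gamma s^2}{s^2 - q^2}
        + \sum_{l=1}^N \frac{\kappa \bar{z}_l s}{s - x_l}.
\label{partial_fractions}
\ee
The equation $R(q^2 x_k) = 0$, divided by $q$, is \eqref{system} with
$\zeta_l = \bar{z}_l$.
\end{proof}

For $N \times N$ matrices $A, B$ and a vector $v \in \bC^N$ consider the
equations
\be
    q AB - q^{-1} BA = \kappa v v^* + \gamma C,
    \qquad
    ABCv = wv.
\label{two_equations}
\ee
The first is the Ruijsenaars type commutation relation of \cite{PG}. The second
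is not used in \cite{Pusztai}, and it is what makes the next section short. An
eigenvector of this kind also occurs in the description of the character
variety in \cite{CR}.

\begin{LEMMA}
\label{LEMMA_normal_form}
Let $\lambda \in Q$ and $A = e^{2\bsLambda}$. Suppose that no component of $v$
vanishes and that $v_1, \ldots, v_n > 0$. Then \eqref{two_equations} holds if
and only if
\be
    B = L(\lambda, \theta)
    \quad \text{and} \quad
    v = e^{\bsLambda} F(\lambda, \theta)
\label{normal_form}
\ee
for some $\theta \in \bR^n$. In that case $\theta_a = \ln (F_a / |F_{a'}|)$.
\end{LEMMA}

\begin{proof}
Put $G = e^{-\bsLambda} v$. The first equation in \eqref{two_equations} says
that
\[
    B_{kl} = \frac{\kappa v_k \bar{v}_l + \gamma C_{kl}}{q x_k - q^{-1} x_l},
\]
which is \eqref{L} with $G$ in place of $F$. Given this, the $k$th component of
the second equation, divided by $v_k$, is \eqref{system} with
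$\zeta_l = \bar{v}_l v_{l'} = \bar{G}_l G_{l'}$. By Lemma \ref{LEMMA_Cauchy}
the second equation is thus equivalent to $G_a \bar{G}_{a'} = z_a$ for all $a$.
As $G_a > 0$, this means that $G$ has the form \eqref{F}, with
$\theta_a = \ln (G_a / |G_{a'}|)$.
\end{proof}

\section{Construction of the dual variables}
\label{SECTION_Dual}
In this section and the next, $g \in \tmfM$. From now on
$A = e^{2\bsLambda}$ and $v = e^{\bsLambda} F$, so the triple $(A, L, v)$
satisfies \eqref{two_equations}.

\subsection{Diagonalization of the Lax matrix}
With $\htheta$ as in Proposition \ref{PROPOSITION_PG}, put
$\hbsTheta = \diag(\hat{\Theta}_k) = \sum_a \htheta_a E_a$. The eigenvalues of
$L$ are simple, so they and their spectral projections are smooth on $P$.

\begin{LEMMA}
\label{LEMMA_y}
At each point of $P$ there is a unique unitary matrix $\hy$ such that
\be
    \hy C = C \hy,
    \qquad
    L = \hy e^{2\hbsTheta} \hy^{-1},
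    \qquad
    (\hy^{-1} v)_a > 0 \quad (a \in \bN_n).
\label{y}
\ee
It is smooth on $P$, and no component of $\hy^{-1} v$ vanishes.
\end{LEMMA}

\begin{proof}
Choose a unit eigenvector $f_a$ of $L$ for $e^{2\htheta_a}$. Since
$LC = CL^{-1}$, the vector $f_{a'} = C f_a$ is an eigenvector for
$e^{-2\htheta_a}$. The unitary matrices obeying the first two conditions in
\eqref{y} are exactly those with columns $f_1, \ldots, f_N$ of this form. As
$f_k^* C f_k = f_k^* f_{k'} = 0$, the commutation relation gives
\[
    |f_k^* v|^2 = e^{2\hat{\Theta}_k} f_k^* A f_k > 0.
\]
Hence the condition $f_a^* v > 0$ fixes the phase of $f_a$. The resulting $f_a$
is the normalized spectral projection of $v$, which is smooth.
\end{proof}

Following \cite{Pusztai}, we define
\be
    \hL = \hy^{-1} A \hy,
    \qquad
    \hF = e^{-\hbsTheta} \hy^{-1} v,
    \qquad
    \hlambda_a = \ln \frac{\hF_a}{|\hF_{a'}|}.
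\label{dual_objects}
\ee
(In \cite{Pusztai} the last function is written as
$2 \ln \hF_a - \ln |\hF_a \hF_{a'}|$.) The \emph{duality map} is the smooth map
\be
    \Psi^g \colon P \to P,
    \qquad
    p \mapsto (\htheta(p), \hlambda(p)).
\label{Psi}
\ee

\subsection{The dual Lax matrix}
The next statement is contained in \cite[Theorems 5 and 6]{Pusztai}.

\begin{THEOREM}
\label{THEOREM_inverse}
We have $\hL = L^{\hg} \circ \Psi^g$ and $\hF = F^{\hg} \circ \Psi^g$. The map
$\Psi^g$ is a diffeomorphism, and its inverse is $\Psi^{\hg}$.
\end{THEOREM}

\begin{proof}
Replacing $g$ by $\hg$ turns $(q, \kappa, \gamma, w)$ into
$(q^{-1}, -\kappa, -\gamma, w^{-1})$. From $LCL = C = ACA$ we get
$(ALC)^{-1} = LAC$. Hence the triple $(L, A, v)$ satisfies
\eqref{two_equations} with coupling $\hg$. Since $\hy$ is unitary and commutes
with $C$, so does the conjugate triple
$(e^{2\hbsTheta}, \hL, e^{\hbsTheta} \hF)$. Lemma \ref{LEMMA_normal_form} now
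gives the first assertion.

At the point $\Psi^g(p)$, the Lax matrix with coupling $\hg$ is therefore
$\hy^{-1} e^{2\bsLambda} \hy$, and the associated vector is $\hy^{-1} v$; here
$\hy$, $\bsLambda$ and $v$ are taken at $p$ with coupling $g$. As $v_a > 0$,
the matrix that Lemma \ref{LEMMA_y} assigns to these data is $\hy^{-1}$. Thus
$\htheta^{\hg} \circ \Psi^g = \lambda$ and $\hF^{\hg} \circ \Psi^g = F$, whence
$\hlambda^{\hg} \circ \Psi^g = \theta$. This says that
$\Psi^{\hg} \circ \Psi^g$ is the identity. The same holds with $g$ and $\hg$
interchanged.
\end{proof}

\section{Dynamics and duality}
\label{SECTION_Duality}
By Theorem \ref{THEOREM_inverse}, $(\hlambda, \htheta)$ is a global coordinate
system on $P$. Derivatives with respect to hatted variables always refer to
this system. It defines a second Poisson bracket,
\be
    \PB{f}{h}_g = \sum_{a=1}^n \left( \PD{f}{\hlambda_a} \PD{h}{\htheta_a}
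        - \PD{f}{\htheta_a} \PD{h}{\hlambda_a} \right),
\label{PB_dual}
\ee
and we have to show that it equals \eqref{PB}. Theorem \ref{THEOREM_inverse}
and \eqref{scaling} give
\be
    \PD{\hL}{\hlambda_b} = \half (E_b \hL + \hL E_b).
\label{dual_scaling}
\ee

\subsection{The mixed brackets}

\begin{LEMMA}
\label{LEMMA_mixed}
For all $a, b \in \bN_n$ we have
$\PB{\lambda_a}{\htheta_b} = \PB{\lambda_a}{\htheta_b}_g$.
\end{LEMMA}

\begin{proof}
If $f$ is a unit eigenvector of a Hermitian matrix $B$ for a simple eigenvalue,
then the differential of that eigenvalue is $f^* (\dd B) f$ (the
Hellmann--Feynman formula). The $b$th column of $\hy$ is an eigenvector of $L$
for $e^{2\htheta_b}$, and the $a$th column of $\hy^*$ is an eigenvector of
$\hL$ for $e^{2\lambda_a}$. So \eqref{scaling} and \eqref{dual_scaling} yield
\[
    2 \PD{\htheta_b}{\theta_a} = |\hy_{ab}|^2 - |\hy_{a'b}|^2,
    \qquad
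    2 \PD{\lambda_a}{\hlambda_b} = |\hy_{ab}|^2 - |\hy_{ab'}|^2.
\]
The right hand sides agree because $C \hy = \hy C$. The left hand sides are
twice the two brackets in question.
\end{proof}

\subsection{The Hamiltonian vector field}
Since $H = \half \tr L = \sum_b \cosh(2\htheta_b)$, the second bracket assigns
to $H$ the vector field
\be
    X = \PB{\,\cdot\,}{H}_g
      = \sum_{b=1}^n 2 \sinh(2\htheta_b) \PD{}{\hlambda_b}.
\label{X}
\ee
The first step of the next proof is the calculation familiar from the
projection method \cite{OP, PG}. We do not have to verify the full Lax
equation: the diagonal entries suffice, and only up to functions of $\lambda$.

\begin{LEMMA}
\label{LEMMA_flow}
We have $X = \PB{\,\cdot\,}{H}$. In particular,
$X \lambda_a = u_a \sinh(\theta_a)$.
\end{LEMMA}

\begin{proof}
Put $Z = (X \hy) \hy^{-1}$ and
$Y = \hy \sinh(2\hbsTheta) \hy^{-1} = \half (L - CLC)$. Apply $X$ to
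$L = \hy e^{2\hbsTheta} \hy^{-1}$ and to $A = \hy \hL \hy^{-1}$. By
\eqref{dual_scaling} and \eqref{X},
\[
    XL = [Z, L],
    \qquad
    XA = [Z, A] + YA + AY.
\]
The diagonal and the off-diagonal parts of the second equation give
\be
    X \lambda_a = Y_{aa} = u_a \sinh(\theta_a) = \PB{\lambda_a}{H},
    \qquad
    Z_{kl} = \coth(\Lambda_k - \Lambda_l) Y_{kl} \quad (k \neq l).
\label{velocity}
\ee
Write $\equiv$ for equality up to a function of $\lambda$ alone. By
\eqref{scaling} we have $L_{k'l'} L_{lk} \equiv 0$ and $L_{kk'} \equiv 0$, so
the first equation gives
\be
\begin{split}
    X L_{kk}
    & = \sum_{l \neq k} \coth(\Lambda_k - \Lambda_l)
        \left( |L_{kl}|^2 - \Real (L_{k'l'} L_{lk}) \right) \\
    & \equiv \sum_{l \neq k, k'} \coth(\Lambda_k - \Lambda_l) |L_{kl}|^2.
\end{split}
\label{XL}
\ee

Next we compute $\PB{L_{kk}}{H} = \half \sum_l \PB{L_{kk}}{L_{ll}}$. From
$L_{kk} = u_k e^{\Theta_k}$ we get
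\[
    \PB{L_{kk}}{L_{ll}} = L_{kk} L_{ll}
        \left( \PB{\ln u_k}{\Theta_l} - \PB{\ln u_l}{\Theta_k} \right).
\]
For $l = k$ and $l = k'$ this is independent of $\theta$. For $l \neq k, k'$,
equation \eqref{z} gives
\[
    \PB{\ln u_k}{\Theta_l}
    = \phi'(\Lambda_k + \Lambda_l) - \phi'(\Lambda_k - \Lambda_l),
    \qquad
    \phi(t) = \half \ln \left( 1 + \frac{\sin^2 \mu}{\sinh^2 t} \right).
\]
The derivative $\phi'(t) = - \coth(t) \sin^2(\mu) / |\sinh(\ri \mu + t)|^2$ is
odd. Comparing with \eqref{L}, we find
\[
    \PB{L_{kk}}{L_{ll}}
    = - 2 \phi'(\Lambda_k - \Lambda_l) L_{kk} L_{ll}
    = 2 \coth(\Lambda_k - \Lambda_l) |L_{kl}|^2
    \qquad (l \neq k, k').
\]
Together with \eqref{XL}, this shows that the vector field
$V = X - \PB{\,\cdot\,}{H}$ satisfies $V L_{kk} \equiv 0$.

By \eqref{velocity} we also have $V \lambda_b = 0$ for all $b$. Hence
\[
    V L_{aa} = u_a e^{\theta_a} V \theta_a,
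    \qquad
    V L_{a'a'} = - u_a e^{-\theta_a} V \theta_a.
\]
Both functions are independent of $\theta$, and the first is $-e^{2\theta_a}$
times the second. So both vanish, $V \theta_a = 0$, and $V = 0$.
\end{proof}

\subsection{Canonicity of the dual variables}

\begin{THEOREM}[{\cite[Theorem 24]{Pusztai}}]
\label{THEOREM_main}
For every $g \in \tmfM$ the functions
$\hlambda_1, \ldots, \hlambda_n, \htheta_1, \ldots, \htheta_n$ are global
Darboux coordinates on $P$:
\be
    \PB{\hlambda_a}{\hlambda_b} = 0,
    \qquad
    \PB{\htheta_a}{\htheta_b} = 0,
    \qquad
    \PB{\hlambda_a}{\htheta_b} = \delta_{ab}.
\label{Darboux}
\ee
The duality map $\Psi^g$ is a diffeomorphism of $P$ with
$(\Psi^g)^* \omega = -\omega$.
\end{THEOREM}

\begin{proof}
Let $D^g(f, h) = \PB{f}{h} - \PB{f}{h}_g$. This is antisymmetric, and
$D^g(\,\cdot\,, h)$ is a vector field for each $h \in C^\infty(P)$. By Lemma
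\ref{LEMMA_flow}, $X$ is Hamiltonian for both brackets, so their Jacobi
identities give
\[
    D^g(X \lambda_a, h) = X D^g(\lambda_a, h) - D^g(\lambda_a, X h).
\]
The functions $\lambda_a$ and $X \lambda_a = u_a \sinh(\theta_a)$ form a
coordinate system on $P$. Consequently,
\be
    D^g(\lambda_a, h) = D^g(\lambda_a, Xh) = 0 \text{ for all } a
    \quad \Longrightarrow \quad
    D^g(\,\cdot\,, h) = 0.
\label{criterion}
\ee
By Lemma \ref{LEMMA_mixed} and $X \htheta_b = 0$, this applies to
$h = \htheta_b$. Thus $D^g(\,\cdot\,, \htheta^g_b) = 0$ for every
$g \in \tmfM$.

By Theorem \ref{THEOREM_inverse}, $\Psi^g$ pulls back $(\lambda, \theta)$ to
$(\htheta^g, \hlambda^g)$, and $(\hlambda^{\hg}, \htheta^{\hg})$ to
$(\theta, \lambda)$. It therefore carries $\PB{\cdot}{\cdot}$ to
$-\PB{\cdot}{\cdot}_g$ and $\PB{\cdot}{\cdot}_{\hg}$ to $-\PB{\cdot}{\cdot}$,
so that
\[
    D^{\hg}(f, h) \circ \Psi^g = D^g(f \circ \Psi^g, h \circ \Psi^g).
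\]
Taking $h = \htheta^{\hg}_a$, we obtain $D^g(\,\cdot\,, \lambda_a) = 0$. Now
the hypothesis of \eqref{criterion} holds for every $h$, and so $D^g = 0$.

This proves \eqref{Darboux}. Equivalently,
$\omega = \sum_a \dd \hlambda_a \wedge \dd \htheta_a$, whence
$(\Psi^g)^* \omega = \sum_a \dd \htheta_a \wedge \dd \hlambda_a = -\omega$.
\end{proof}

\section{Discussion}
\label{SECTION_Discussion}
By Theorem \ref{THEOREM_main}, the eigenvalues of $L$ are in involution. Every
smooth function of them generates a complete flow, which fixes $\htheta$ and
translates $\hlambda$ linearly in time. Moreover,
\be
    H^g = \sum_{a=1}^n \cosh(2\htheta_a),
    \qquad
    H^{\hg} \circ \Psi^g = \half \tr \hL = \sum_{a=1}^n \cosh(2\lambda_a).
\label{self_duality}
\ee
Since $H^{\hg} = H^g$, the system is self-dual. The computation of the wave and
scattering maps in \cite[Theorem 25]{Pusztai} is a separate matter. It still
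requires the asymptotics of the trajectories, and we have not repeated it.

The restriction $\sin(2\mu - \nu) \neq 0$, imposed in \cite{Pusztai}, can be
dropped.

\begin{PROPOSITION}
Theorems \ref{THEOREM_inverse} and \ref{THEOREM_main} hold for all
$g \in \mfM$.
\end{PROPOSITION}

\begin{proof}
The restriction was used only to ensure that $\htheta \in Q$. Fix
$(\lambda, \theta) \in P$ and put $c = \sum_a \cosh(2\lambda_a)$. For any
$g \in \mfM$ the eigenvalues of $L$ can be written as $e^{\pm 2\htheta_a}$,
where $\htheta_1 \geq \ldots \geq \htheta_n \geq 0$ depend continuously on $g$.
If $g \in \tmfM$, then \eqref{self_duality} gives
$u_a^{\hg}(\htheta) \leq c$. Each factor in \eqref{u} is at least $1$, so
\[
    |\sin \nu| \leq c \sinh(2\htheta_n),
    \qquad
    |\sin \mu| \leq c \sinh(\htheta_a - \htheta_{a+1})
    \quad (1 \leq a < n).
\]
As $\tmfM$ is dense in $\mfM$, these inequalities hold for all $g \in \mfM$.
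They imply $\htheta \in Q$.
\end{proof}

The argument of Section \ref{SECTION_Duality} rests on two facts about the
model: the Lax matrix and its dual depend on the rapidities as in
\eqref{scaling}, and the two brackets assign the same vector field to one
Hamiltonian that is nondegenerate in the rapidities. It would be interesting to
know whether it can be adapted to the three-parameter Lax matrix proposed in
\cite{PG}.

\appendix

\section{Positivity and regularity of the Lax matrix}
\label{APPENDIX}
We prove Proposition \ref{PROPOSITION_PG}. Let $g \in \mfM$. By Lemma
\ref{LEMMA_normal_form}, the triple $(A, L, v)$ satisfies
\eqref{two_equations}.

\smallskip
\emph{The relation $LCL = C$.}
Put $W_1 = ALC$ and $W_2 = LAC$, so that
\be
    q W_1 - q^{-1} W_2 = \kappa v v^* C + \gamma \bsone,
    \qquad
    W_1 v = w v.
\label{W}
\ee
Letting $s \to \infty$ in \eqref{partial_fractions} gives
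$\gamma + \kappa v^* C v = qw - (qw)^{-1}$. Hence $W_2 v = w^{-1} v$. Since
$|w| = 1$, the adjoint of $W_1 v = wv$ gives $v^* C W_2 = w^{-1} v^* C$. Thus
$W_2$ commutes with $v v^* C$, and by \eqref{W} also with $W_1$. But
$W_2 W_1 = (LC)^2$ and $W_1 W_2 = A (LC)^2 A^{-1}$. So $(LC)^2$ commutes with
$A$ and is diagonal. It fixes $v$, which has no zero component, and therefore
$(LC)^2 = \bsone$.

\smallskip
\emph{Positivity.}
The Hermitian matrix $L$ is now known to be invertible on the connected space
$P$, so its signature is constant. By \eqref{u} and \eqref{L},
$L(t\lambda, 0) \to \bsone$ as $t \to \infty$. Hence $L$ is positive definite.

\smallskip
\emph{Regularity.}
Let $g \in \tmfM$. Suppose that $Lf = \rho f$ with $f \neq 0$ and $v^* f = 0$.
The commutation relation gives $(q\rho - q^{-1} L) Af = \gamma Cf$. The matrix
$q\rho - q^{-1} L$ is invertible, and $LCf = \rho^{-1} Cf$, so
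\[
    Af = \varepsilon Cf,
    \qquad
    \varepsilon = \frac{\gamma}{q\rho - q^{-1} \rho^{-1}}.
\]
Since $(CA)^2 = \bsone$, we have $\varepsilon = \pm 1$. Since
$\varepsilon f^* C f = f^* A f > 0$, the eigenvectors $f$ and $Cf$ of $L$ are
not orthogonal, and so $\rho = 1$. Thus $\gamma = \pm \kappa$, that is,
\[
    0 = \sin^2 \mu - \sin^2 (\mu - \nu) = \sin(\nu) \sin(2\mu - \nu),
\]
a contradiction. So no eigenvector of $L$ is orthogonal to $v$, and all
eigenspaces are one-dimensional. The eigenvalues different from $1$ occur in
pairs $\rho, \rho^{-1}$, and $N$ is even. The multiplicity of $1$ is therefore
even, hence zero. \qed

\begin{thebibliography}{99}

\bibitem{Ruij}
    S.N.M.~Ruijsenaars,
    Action-angle maps and scattering theory for some finite-dimensional
    integrable systems I. The pure soliton case,
    \emph{Commun. Math. Phys.} \textbf{115} (1988) 127--165.

\bibitem{Fock}
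    V.~Fock, A.~Gorsky, N.~Nekrasov and V.~Rubtsov,
    Duality in integrable systems and gauge theories,
    \emph{JHEP} \textbf{07} (2000) 028.

\bibitem{FK}
    L.~Feh\'er and C.~Klim\v{c}\'ik,
    On the duality between the hyperbolic Sutherland and the rational
    Ruijsenaars--Schneider models,
    \emph{J. Phys. A: Math. Theor.} \textbf{42} (2009) 185202.

\bibitem{Pusztai_rational}
    B.G.~Pusztai,
    The hyperbolic $BC_n$ Sutherland and the rational $BC_n$
    Ruijsenaars--Schneider--van Diejen models: Lax matrices and duality,
    \emph{Nucl. Phys.} \textbf{B 856} (2012) 528--551.

\bibitem{vD}
    J.F.~van Diejen,
    Deformations of Calogero--Moser systems and finite Toda chains,
    \emph{Theor. Math. Phys.} \textbf{99} (1994) 549--554.

\bibitem{PG}
    B.G.~Pusztai and T.F.~G\"orbe,
    Lax representation of the hyperbolic van Diejen dynamics with two coupling
    parameters,
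    \emph{Commun. Math. Phys.} \textbf{354} (2017) 829--864,
    \texttt{arXiv:1603.06710}.

\bibitem{Pusztai}
    B.G.~Pusztai,
    Self-duality and scattering map for the hyperbolic van Diejen systems with
    two coupling parameters (with an appendix by S.~Ruijsenaars),
    \texttt{arXiv:1701.08558}.

\bibitem{CR}
    O.~Chalykh and B.~Ryan,
    DAHAs of type $C^\vee C_n$ and character varieties,
    \texttt{arXiv:2410.23456}.

\bibitem{OP}
    M.A.~Olshanetsky and A.M.~Perelomov,
    Classical integrable finite-dimensional systems related to Lie algebras,
    \emph{Phys. Rep.} \textbf{71} (1981) 313--400.

\end{thebibliography}

\end{document}
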